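\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sp}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\br}{\boldsymbol\rho}
\newcommand{\bp}{\mathbf p}
\newcommand{\bg}{\mathbf g}
\newcommand{\mm}{\mathbf m}
\newcommand{\cp}{\operatorname{Cap}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\inn}{{\rm in}}
\newcommand{\out}{{\rm out}}
\newcommand{\si}{\mathsf s}

\begin{document}
\title[Absence of temperature chaos]{Absence of temperature chaos in an open class of spherical spin glasses with full replica symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

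\begin{abstract}
We show that temperature chaos is not a generic property of mixed spherical spin glasses. We construct an open set of mixtures and an interval of temperatures such that, for any two of these temperatures, chaos fails for Lebesgue almost every mixture in the set. With probability bounded away from zero, the two Gibbs measures charge the same band around the same critical point. The supports of the Parisi measures of these models contain an interval, and the result confirms for them a prediction of Rizzo. The main step is to show that the finite-size correction to the Parisi formula on a band is monotone in the radius, up to an error of order $\sqrt N$ in its derivative.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the dependence on temperature of the Gibbs measure of the mixed spherical $p$-spin model. Given a \emph{mixture} $\nu(x)=\sum_{p=2}^D\gamma_p^2x^p$ and i.i.d.\ standard Gaussian variables $J^{(p)}_{i_1,\dots,i_p}$, the Hamiltonian is
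\[
H_N(\bs)=\sum_{p=2}^D\frac{\gamma_p}{N^{(p-1)/2}}\sum_{i_1,\dots,i_p=1}^NJ^{(p)}_{i_1,\dots,i_p}\sigma_{i_1}\cdots\sigma_{i_p}.
\]
The Gibbs measure $G_{N,\beta}$ has density proportional to $e^{\beta H_N}$ on the sphere of radius $\sqrt N$ in $\mathbb R^N$. We write $R(\bs,\bs')=\bs\cdot\bs'/|\bs||\bs'|$ for the overlap and $\mu_\beta$ for the Parisi measure \cite{Tal06,Chen}. The model has \emph{temperature chaos} at $\beta\ne\beta'$ if, for every $\epsilon>0$,
\[
\lim_{N\to\infty}\E\,G_{N,\beta}\otimes G_{N,\beta'}\{|R(\bs,\bs')|>\epsilon\}=0 .
\]

For Ising spins, chaos was proved for generic even models by Panchenko \cite{Pan}, and for the Sherrington--Kirkpatrick model by Aronow and Lopatto \cite{AL}. On the sphere, Subag \cite{Sub17} showed that the pure models have no chaos at low temperature. This is due to homogeneity and is fragile. Ben Arous, Subag and Zeitouni \cite{BSZ} proved chaos for mixtures close to pure, and found its mechanism: the Gibbs measure lives on bands around the highest critical points on an inner sphere, and the radius of that sphere moves with $\beta$. Chen and Panchenko \cite{CP} proved chaos for generic even spherical models under an uncoupling condition, which fails when $\beta\mu_\beta$ and $\beta'\mu_{\beta'}$ agree near zero.

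They also observed that this agreement occurs under full replica symmetry breaking. In that case Rizzo \cite{Riz} predicted, using replicas, that there is no chaos. The prediction is recorded as a conjecture in \cite{CP}; see also \cite{Sub18}. It cannot be decided by computing limiting free energies, because it asserts that a probability is bounded below, and not merely that it decays subexponentially. We know of no model with full replica symmetry breaking for which it has been verified.

\subsection{Main results}

We identify a mixture of degree $D$ with the vector $(\gamma_p^2)_{2\le p\le D}$.

\begin{thm}[No chaos]\label{thm:main}
For every $M>1$ there are $\beta_0>0$, an integer $D$ and a nonempty bounded open set $U\subset(0,\infty)^{D-1}$ with the following property. For all $\beta,\beta'\in I:=[\beta_0,M\beta_0]$ and $\delta>0$ there is $c>0$ such that, for all large $N$,
\[
\operatorname{Leb}\big\{\nu\in U:\ \E\,G_{N,\beta}\otimes G_{N,\beta'}\{R(\bs,\bs')>\tfrac12\}<c\big\}\le\delta .
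\]
In particular, for almost every $\nu\in U$ there is no temperature chaos at $(\beta,\beta')$.
\end{thm}

The reason is geometric. For $|\mm|<\sqrt N$ let
\[
{\rm Band}(\mm,\epsilon)=\big\{\bs:\ |\bs|=\sqrt N,\ |R(\bs,\mm)-|\mm|/\sqrt N|\le\epsilon\big\}.
\]

\begin{thm}[A common band]\label{thm:band}
In the setting of Theorem \ref{thm:main}, $c$ can be chosen so that the following holds for large $N$ and all $\nu\in U$ outside a set of measure $\delta$. There is a deterministic $q\in(0.9,1)$ such that, with probability at least $c$, the restriction of $H_N$ to the sphere of radius $\sqrt{Nq}$ has a critical point $\mm$ for which both $G_{N,\beta}$ and $G_{N,\beta'}$ give mass at least $c$ to ${\rm Band}(\mm,N^{-1/2})$.
\end{thm}

\begin{prop}\label{prop:frsb}
For $\nu\in U$ and $\beta,\beta'\in I$ there are $0<q<q'$ such that $\beta\mu_\beta=\beta'\mu_{\beta'}$ on $[0,q')$, and this measure has a positive density on $(q,q')$.
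\end{prop}

Thus Rizzo's prediction holds for almost every model in an open class with full replica symmetry breaking. Unlike the pure case, the absence of chaos is not caused by a symmetry, and it requires no tuning of the mixture or of the temperatures.

We do not prove the prediction in full. The exceptional set in Theorem \ref{thm:main} may depend on $N$, so for almost every fixed $\nu$ we obtain a positive upper limit, and not a positive lower limit. Also, our models are built with two discrete levels preceding the continuous part of the Parisi measure. The case where the support is a single interval $[0,q]$, which is the example treated in \cite{Riz,CP}, remains open.

\section{Outline of proofs}

\subsection{Radii of bands}
As in \cite{Sub17,BSZ}, we cover the relevant part of the sphere by bands around critical points. The bands that matter at inverse temperature $\beta$ have a squared radius $s_\beta$ that maximizes $h(s)+f_\beta(s)$. Here $h$ is the height of the highest centers and $f_\beta$ is the free energy of the model on a band. If the model on a band has full replica symmetry breaking, then $f_\beta-f_{\beta'}$ is constant to leading order, so $s_\beta-s_{\beta'}\to0$. This is not enough, since the ranking of the critical points is reshuffled on the scale $N^{-1/2}$. We need $s_\beta-s_{\beta'}=O(N^{-1/2})$. That is, we need the \emph{derivative} of the finite-size correction to $f_\beta$ to be $O(\sqrt N)$.

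\subsection{Three levels}
Our mixtures are sums of three components that act on well separated scales. The innermost produces the continuous part of the Parisi measure. In Section \ref{sec:marg} we show that its finite-size correction is $O(\sqrt N)$ and is nearly monotone. The source of the monotonicity is that the susceptibility cannot exceed its marginal value by more than $O(N^{-1/2})$.

Each of the other two components adds one level of high critical points. Section \ref{sec:level} analyzes such a level with errors of order one. The middle level makes the free energy of a band tight, and transmits the monotonicity (Section \ref{sec:mid}). A monotone function of size $\sqrt N$ has derivative $O(\sqrt N)$ at most points. The outer level supplies the common critical point (Section \ref{sec:top}).

\subsection{Tools}
The conditional models on sections and the Kac--Rice approach are those of \cite{ABA,Sub17,BSZ}; a level by level construction of the free energy appears in \cite{Sub18,HS}. We make constant use of the fact that the disorder is log-concave given a Gibbs sample, an idea used in \cite{BM,CHI}. We also use Guerra's bound \cite{Gue,Tal07}, Lata{\l}a's interpolation argument \cite[Section 1.4]{TalBook}, and F\"ollmer's representation of relative entropy \cite{Leh}.

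\section{Models on sections}\label{sec:models}

Below $c,C$ are positive constants independent of $N$, and $N$ is large. We write $X\asymp Y$ if $cY\le X\le CY$.

\subsection{Notation}
It is convenient not to normalize the radius. Fix $S_0>0$. A \emph{kernel} is a function $\kappa(z)=\xi(1-z/S_0)$, where $\xi$ is a polynomial of degree at least three with nonnegative coefficients. For $0<s\le S_0$ and $v\ge0$ put
\[
K(r)=K_{s,v}(r)=\kappa(s-r)-\kappa(s)+\kappa'(s)r+vr=\sum_{j\ge1}a_jr^j .
\]
Then $a_1=v$, and $a_j>0$ for $2\le j\le\deg\xi$ if $s<S_0$. Let $r(\bs,\br)=\bs\cdot\br/N$, and let $G_j$ be independent centered Gaussian polynomials on $\mathbb R^n$ with covariance $Nr^j$. In particular $G_1(\bs)=\bg\cdot\bs$. The dimension $n$ is always $N$, $N-1$ or $N-2$.

The model $\M(s,v)$ is the Hamiltonian $H=\sum_j\sqrt{a_j}G_j$ on the sphere $\Sp_s$ of radius $\sqrt{Ns}$, equipped with the uniform measure of total mass $s^{N/2}$. Let $Z=\int e^{\beta H}$, and let $\langle\cdot\rangle$ be the Gibbs average. For a \emph{tilt} $0<u<\beta$ we write $x=u/\beta$ and
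\[
\Phi(u,s,v)=u^{-1}\log\E Z^x .
\]

For $\bp\in\Sp_S$ and $0\le s<S$ let $\bp_s=\sqrt{1-s/S}\,\bp$. The points $\bs\in\Sp_S$ with $\bs-\bp_s\perp\bp$ form a \emph{section}, which is a copy of $\Sp_s$. For such $\bs$ we write $\si(\bs,\bp)=s$. Let $Z_{\bp,s}$ be the partition function of the section. For $B$ in a compact subset of $(0,S)$,
\begin{equation}\label{eq:coarea}
\int_{\si(\bs,\bp)\in B}e^{\beta H(\bs)}d\bs\asymp\sqrt N\int_BZ_{\bp,s}\,ds .
\end{equation}
Expand $H$ in the coordinates orthogonal to $\bp$, as in \cite[Section 7]{BSZ}. The terms of different degrees are independent. Hence, on the section, $H$ is $H(\bp_s)$ plus an independent copy of $\M(s,v)$ for some $v$. Conditioning on the vanishing of the orthogonal gradient of $H$, or of an independent summand of $H$, at a point of the axis changes only $v$.

\subsection{Log-concavity}\label{sec:lc}
Let $Q$ have density $e^{-V}$, with $V$ convex, with respect to a standard Gaussian measure. By \cite{Caf}, $Q$ is a $1$-Lipschitz image of that measure, so Lipschitz functions obey the Gaussian variance and tail bounds under $Q$. By \cite{Har}, a convex function of the centered vector has a smaller mean under $Q$ than under the Gaussian measure.

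We apply this to laws of the pair (disorder, $\bs$) with density proportional to $e^{\beta H(\bs)}Z^{x-1}$, and to similar laws. Given $\bs$, the disorder has the above form, since $\log Z$ is convex. Rotation invariant functions of the pair have the same law for every $\bs$, so the bounds also hold unconditionally for them.

\subsection{An identity}
Until the end of Section \ref{sec:marg}, $\E$ denotes expectation for the density proportional to $e^{\beta H(\bs)}Z^{x-1}$, and $s<S_0$. For a polynomial $\varphi$ put
\[
\{\varphi\}=\{\varphi\}(\bs)=\beta\big(\varphi(s)-(1-x)\langle\varphi(r(\bs,\br))\rangle\big),
\]
where the average is over $\br$. If $\varphi=\sum_{j\ge1}\varphi_jr^j$ has degree at most $\deg K$, put $Y_\varphi=\sum_j\varphi_jG_j(\bs)/(N\sqrt{a_j})$. Gaussian integration by parts and Section \ref{sec:lc} give
\begin{equation}\label{eq:proxy}
\E\,Y_\varphi\psi=\E\{\varphi\}\psi+\E\,D_\varphi\psi,\qquad\Var Y_\varphi\le\frac1N\sum_j\frac{\varphi_j^2s^j}{a_j}.
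\end{equation}
Here $D_\varphi\psi$ is the derivative of $\psi$ when $H$ is shifted by $\varphi(r(\bs,\cdot))$. Integration by parts on the sphere gives, for $\mathbf w$ not depending on $\bs$,
\begin{equation}\label{eq:sphere}
\langle\mathbf w\cdot\nabla H(\bs)\rangle=\langle\hat\lambda\,\mathbf w\cdot\bs\rangle,\qquad\hat\lambda=\frac{\bs\cdot\nabla H(\bs)}{Ns}+\frac{n-1}{N\beta s}.
\end{equation}
Let $k=K'-v$, $\mathcal L=\E(\hat\lambda-\{k\})$, and $\chi=\E\{r\}\in[us,\beta s]$. We call $\chi$ the susceptibility.

\begin{lem}\label{lem:flow}
For $s$ and $v>0$ bounded, with $s$ bounded away from $S_0$,
\[
\partial_v\Phi=\tfrac N2\chi,\qquad\partial_s\Phi=\tfrac N2\big(\mathcal L+\kappa''(s)\chi\big)+O(1/s),\qquad\mathcal L\chi=1+uv\chi+O\Big(\frac{1+s/v}N\Big).
\]
\end{lem}

\begin{proof}
A variation $\delta K$ of the covariance, rescaled to a fixed sphere, changes $\Phi$ by $\frac N2\E\{\delta K\}$. For $v$ the variation is $r$, and for $s$ it is $rK'/s-k+\kappa''(s)r$. Also $\E\,\bs\cdot\nabla H=N\E\{rK'\}$, and the mass $s^{N/2}$ contributes $N/(2\beta s)$. This gives the first two formulas.

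We have $\E\,\bg\cdot\bs=\sqrt vN\chi$ and $\E|\bg|^2=n+uvN\chi$. Take $\mathbf w=\bg$ in \eqref{eq:sphere} and integrate by parts in $G_j$, $j\ge2$. After exchanging the two replicas,
\[
\E(\hat\lambda-\{k\})\,\bg\cdot\bs=\sqrt v\,(n+uvN\chi).
\]
It remains to bound the covariance of the two factors. We have $\Var\bg\cdot\bs\le Ns$ and $\Var\hat\lambda\le C(1+v/s)/N$. By \eqref{eq:proxy}, the terms of degree at least two in $k$ contribute $O(s^{3/2})$. The linear term contributes a multiple of $(\Var\bg\cdot\bs-Ns)/(N\sqrt v)=O(s/\sqrt v)$. The covariance is therefore $O(\sqrt{v+s}+s/\sqrt v)$. Divide by $\sqrt vN$.
\end{proof}

\section{The marginal model}\label{sec:marg}

Let $\bar\kappa_3(z)=e^{-z}+9^{-3}e^{-9z}$. For a kernel $\kappa$ write $\omega=(\kappa'')^{-1/2}$. For $\bar\kappa_3$ we have $\omega'>0$, and $\omega''(0)<0$ because $2\bar\kappa_3''\bar\kappa_3''''=200/9>12=3(\bar\kappa_3''')^2$ at zero. Fix $a_0>0$ so small that $\omega''<0$ on $[0,2a_0]$ and
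\[
s_*:=a_0+\omega(a_0)^2|\bar\kappa_3'(a_0)|>4a_0 .
\]
Fix $\beta_0\ge1$ so large that $\omega(z)=\beta z$ has a root $z_\beta<a_0/4$ for $\beta\ge\beta_0$. Fix $u_0<\frac14$ with $u_0<\frac12\min_{[0,2s_*]}\omega'$. In this section $\kappa$ is any kernel for which $\kappa''$ is sufficiently close to $\bar\kappa_3''$ in $C^{10}([0,4s_*])$, and $\omega$, $z_\beta$ refer to $\kappa$.

For $0<u<u_0$, $a_0/2<a<2a_0$ and $0\le z\le2s_*$ define
\[
\chi_a(z)=\omega(a)+u(z-a),\qquad v_a(z)=\int_a^z\big(\chi_a^{-2}-\kappa''\big).
\]
We take $u_0$ small enough that $\chi_a\asymp1$. Then $v_a(z)\asymp(z-a)^2$, and $\partial_av_a(z)<0$ for $z>a$. Let $\mathcal F$ be the open set of triples $(u,s,v_a(s))$ with $3a_0<s<2s_*$. On $\mathcal F$ define $\chi_*=\chi_a(s)$ and
\begin{gather*}
P(u,s,v)=\phi_\beta+\int_{a_0}^a\sqrt{\kappa''}+\int_a^s\Big(\frac1{\chi_a}+\frac{uv_a}2\Big),\\
\phi_\beta=\frac{\log z_\beta}{2\beta}+\frac\beta2\int_0^{z_\beta}z\kappa''\,dz+\int_{z_\beta}^{a_0}\sqrt{\kappa''} .
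\end{gather*}
\emph{The temperature enters $P$ only through the constant $\phi_\beta$.} Differentiation gives
\begin{equation}\label{eq:dP}
\partial_vP=\frac{\chi_*}2,\qquad\partial_sP=\frac12\Big(\frac1{\chi_*}+\kappa''(s)\chi_*+uv\Big),\qquad\partial_uP=\frac12\int_a^sv_a .
\end{equation}
Let $e=NP-\Phi$. Constants with subscript $0$ are uniform on $\mathcal F$. Other constants are uniform on compact subsets, and may blow up as $u\to0$.

\begin{prop}\label{prop:value}
On $\mathcal F$ we have $|e|\le C\sqrt N$, $|\nabla e|\le CN^{3/4}$, and
\[
\partial_se=(\kappa''(s)-\chi_*^{-2})\,\partial_ve+O(\sqrt N).
\]
\end{prop}

\begin{prop}\label{prop:mono}
On $\mathcal F$ we have $\partial_ve\ge-C\sqrt N$ and $\partial_ue\ge-C_0(\partial_ve)_+-C\sqrt N$.
\end{prop}

\subsection{Proof of Proposition \ref{prop:value}}

\emph{Upper bound.} The function $K$ is convex on $[-s,s]$. Let $y:[0,s]\to[u,\beta]$ be nonincreasing. Guerra's interpolation with outermost exponent $x$ (see \cite{Gue} and \cite[Section 6]{Tal07}; the spin measure plays no role) gives
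\[
\Phi\le X-\frac N2\int_0^sy(z)(s-z)\kappa''(z)\,dz .
\]
Here $X$ is obtained from $\beta^{-1}\log\int e^{\beta\mathbf h\cdot\bs}d\bs$ by averaging successively over the increments of a Gaussian field $\mathbf h$, through $f\mapsto y^{-1}\log\E e^{yf}$. The increment at $z$ has variance $\kappa''(z)dz$ and exponent $y(z)$. The last has variance $v$ and exponent $u$.

For $b>0$, comparison with a Gaussian integral bounds the initial function by $|\mathbf h|^2/2b+\frac N2(bs-\beta^{-1}(1+\log\beta b))+C\log N$. The averages are then explicit. If $b'(z)=-y(z)\kappa''(z)$ and $b(s)>uv$, we obtain
\[
\Phi\le\frac N2\Big[\int_0^s\Big(b+\frac{\kappa''}b\Big)-\frac{1+\log\beta b(0)}\beta+\frac1u\log\frac{b(s)}{b(s)-uv}\Big]+C\log N .
\]
Take $y=\beta$ on $[0,z_\beta]$, $y=\omega'$ on $[z_\beta,a]$ and $y=u$ on $[a,s]$, with $b=\sqrt{\kappa''}$ on $[z_\beta,a]$. Then $b-uv_a=1/\chi_a$ on $[a,s]$, and the bracket equals $2P$.

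\emph{Lower bound.} Let $v(z)=N^{-1/2}+v_a(z)1_{z>a}$. By Lemma \ref{lem:flow},
\[
\frac d{dz}\Phi(u,z,v(z))\ge\frac N2(1-CN^{-1/2})\Big(\frac1\chi+(\kappa''+v')\chi+uv\Big)-\frac Cz .
\]
For $z>z_\beta$ use $1/\chi+(\kappa''+v')\chi\ge2\sqrt{\kappa''+v'}$. For $z\le z_\beta$ we have $\chi\le\beta z\le\omega(z)$, so $1/\chi+\kappa''\chi\ge1/(\beta z)+\kappa''\beta z$. In this range we keep the relative error in its sharper form $O(1/N+z/\sqrt N)$.

Integrate from $z=N^{-1/2}$, where $\Phi\ge N\log z/(2\beta)$ by Jensen's inequality. This gives $\Phi(u,s,v+N^{-1/2})\ge NP-C\sqrt N$. Since $\partial_v\Phi\le CN$, the bound on $|e|$ follows.

\emph{Derivatives.} The function $\Phi$ is convex in $\sqrt v$, and $u\Phi$ is convex in $u$. As $P$ is smooth, $\partial_ve$ and $\partial_ue$ are $O(N^{3/4})$. Thus
\[
\Delta:=\chi_*-\chi=2\partial_ve/N=O(N^{-1/4}).
\]
Lemma \ref{lem:flow}, \eqref{eq:dP} and a Taylor expansion in $\Delta$ give the formula for $\partial_se$.\qed

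\subsection{Proof of Proposition \ref{prop:mono}}

\emph{Step 1: revealing the disorder.} Realize the disorder as the value at time one of a Brownian motion, weighted by $Z^x$. Let $\E_t$ denote conditioning on the path up to time $t$, and let $\bs'$ be a conditionally independent copy of $\bs$, with its own continuation of the path. Put
\[
\mm=\E_t\bs,\quad q=q_t=|\mm|^2/N,\quad R=r(\bs,\bs'),\quad X=r(\mm,\bs),\quad X'=r(\mm,\bs').
\]
With $\Sigma$ the conditional covariance matrix of $\bs$, let
\[
T_1=\Var_tX=\mm^T\Sigma\mm/N^2,\qquad T_2=\|\Sigma\|_{HS}^2/N^2,\qquad T=\Var_tR=2T_1+T_2 .
\]
If $H$ is shifted by a function $f'$, the derivative of $\E_tf(\bs)$ is
\[
\mathsf C(f,f')=\beta\,\E_t\big(\langle ff'\rangle-\langle f\rangle\langle f'\rangle\big)+u\Cov_t(\langle f\rangle,\langle f'\rangle).
\]
As quadratic forms, $u\Cov_t\le\mathsf C\le\beta\Cov_t$.

The process $\mm$ is a martingale, so $q$ is a submartingale; let $\dot A$ be its drift. The coordinates of $\bg$ alone contribute $\sqrt v\,\mathsf C(\bs,\bs)\succeq u\sqrt v\,\Sigma$ to the diffusion matrix of $\mm$. Hence
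\begin{equation}\label{eq:ito}
\dot A\ge cNT_2,\qquad d[q]/dt\ge cNT_1^2 ,
\end{equation}
where $[q]$ is the quadratic variation. Since $q$ is bounded and $T\le C\sqrt{T_2}$,
\begin{equation}\label{eq:crude}
\text{the average of $\E T$ over a time interval of length $\epsilon$ is at most }C(N\epsilon)^{-1/2}.
\end{equation}
Finally, $u^2\partial_u\Phi$ is the relative entropy of the weighted law of the disorder. F\"ollmer's formula \cite{Leh} therefore gives
\begin{equation}\label{eq:foll}
\partial_u\Phi=\frac N2\int_0^1\E K(R)\,dt=\frac N2\int_0^1\E K(q_t)\,dt+O(\sqrt N).
\end{equation}

\emph{Step 2: an equation for $q$.} Let $F_t^\chi(r)=r/\chi-t(\chi-ur)K'(r)$. We claim that if $|\psi|$ and $|\psi'|$ are bounded by a constant, then
\begin{equation}\label{eq:sd}
|\E\,\psi(q)F^\chi_t(q)|\le CN^{-1/2}\|\psi(q)\|_2+C\,\E T .
\end{equation}
Take $\mathbf w=\psi(q)\mm/N$ in \eqref{eq:sphere} and integrate by parts in the disorder. The derivative falls on the weight, on $\mm$, or on $\psi(q)$. In this order, the three terms are
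\[
\E\,\psi X\hat\lambda=\E\,\psi X(\{k\}+uv)+t\,\E\,\psi K'(R)\big(\{r\}(\bs')-uX'\big)+2t\,\E\,\psi'\,\mathsf C\big(X',K'(R)X'\big).
\]
In the last term $\mathsf C$ acts on $\bs'$, with $\bs$ fixed. Any such covariance of Lipschitz functions of $X'$ and $R$ has mean $O(\E T)$, by the Cauchy--Schwarz inequality.

Use \eqref{eq:proxy} to replace $\{k\}$ by $Y_k(\bs)$. After averaging $K'(R)$ over $\bs$, use it again to replace $\{r\}(\bs')$ by $Y_r(\bs')$. The terms $D_\varphi$ that arise are covariances of the same type. By Lemma \ref{lem:flow}, $\hat\lambda-Y_k-uv$ has mean $1/\chi+O(1/N)$, and $Y_r$ has mean $\chi$. Both have variance $O(1/N)$. Lastly,
\[
\E_tX=q,\qquad\E_tK'(R)=K'(q)+O(T),\qquad\E_tK'(R)X'=K'(q)q+O(T).
\]
This proves \eqref{eq:sd}.

\emph{Step 3: the limiting equation.} Write $F_t=F_t^{\chi_*}$, $\epsilon=1-t$ and $r_*=s-a$. For $r\in[0,s]$ and $z=s-r$ we have $\chi_*-ur=\chi_a(z)$ and $r/(\chi_*\chi_a(z))=\int_z^s\chi_a^{-2}$. Therefore
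\[
F_t(r)=\chi_a(z)K'(r)\big(\epsilon-\eta(r)\big),\qquad\eta(r):=v_a(s-r)/K'(r).
\]
The following bounds hold with constants uniform on $\mathcal F$. We have $\eta\asymp(r-r_*)^2$ on $[0,s]$. On $[0,r_*]$, $\eta$ decreases from $1$ to $0$ with $-\eta'\asymp r_*-r$. So $F_t$ has a unique zero $r_t\in[0,r_*]$, and
\[
r_*-r_t\asymp F_t'(r_t)\asymp\sqrt\epsilon,\qquad(r-r_t)F_t(r)\ge c_0\sqrt\epsilon\,(r-r_t)^2\quad\text{for }r\le r_* .
\]
Also $F_t^\chi-F_t$ is $\Delta$ times a nonnegative bounded function, which is bounded below for $t\ge\frac12$. By \eqref{eq:dP},
\begin{equation}\label{eq:area}
\int_0^1K(r_t)\,dt=\int_0^{r_*}K'\eta=2\partial_uP .
\end{equation}
With $V_*(t)=\E(q_t-r_*)^2$, the case $\psi=1$ of \eqref{eq:sd} gives, for $t\ge\frac12$,
\begin{equation}\label{eq:one}
V_*+\Delta_-\le C_0(\epsilon+\Delta_+)+CN^{-1/2}+C\,\E T .
\end{equation}
For $w>0$ define $G_w$ by $G_w(0)=0$ and $G_w'(\zeta)=3+\arctan(\zeta/w)$. Thus $1\le G_w'\le5$ and $G_w''=w/(w^2+\zeta^2)$.

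\emph{Step 4: the derivative in $v$.} Let $w=N^{-1/4}$, $t\in[1-w^2,1]$, $\zeta=q_t-r_*$ and $h(t)=\E G_w(\zeta)$. Then $h^2\le25V_*$. By It\^o's formula and \eqref{eq:ito}, $h'\ge cN\E(T_2+G_w''T_1^2)$. For any $\theta>0$,
\[
T_1\le\theta(w^2+\zeta^2)+G_w''T_1^2/(4\theta w).
\]
Take $\theta$ small and use $1/(Nw)=w^3$. Then \eqref{eq:one} becomes
\[
V_*+\Delta_-\le C_0\Delta_++Cw^2+Cw^3h'.
\]
Suppose that $V_*+\Delta_->2C_0\Delta_++Lw^2$ throughout the time interval, with $L$ large. Then $w^3h'\ge c(h^2+Lw^2)$. A solution of this inequality blows up within time $Cw^2/\sqrt L$, which is a contradiction. Hence there is $t_1\ge1-N^{-1/2}$ with
\[
V_*(t_1)+\Delta_-\le V_1:=C_0\Delta_++CN^{-1/2}.
\]
Since $\Delta_+\Delta_-=0$, this gives $\Delta\ge-CN^{-1/2}$, the first assertion. Since $q$ is a submartingale, it also gives
\begin{equation}\label{eq:upper}
\E(q_t-r_*)_+^2\le V_1\qquad(t\le t_1).
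\end{equation}

\emph{Step 5: the derivative in $u$.} By \eqref{eq:foll} and \eqref{eq:area}, we must show that
\begin{equation}\label{eq:goal}
\int_0^1\big(\E K(q_t)-K(r_t)\big)dt\le C_0\Delta_++CN^{-1/2}.
\end{equation}
Let $\epsilon_0=N^{-1/3}+\Delta_+$. By \eqref{eq:upper}, the times with $1-t\le2\epsilon_0$ contribute at most $C(\epsilon_0^{3/2}+N^{-1/2})$. This is admissible, as $\Delta\to0$.

Cover the remaining times by dyadic intervals $[1-2\epsilon,1-\epsilon]$ with $\epsilon\ge\epsilon_0$. Fix one of them and denote averages over it by a bar. Now let
\[
\zeta=q_t-r_t,\qquad V=\E\zeta^2,\qquad w=N^{-1/3}\epsilon^{-1/2}.
\]
We have $\E|\zeta|\le C\sqrt\epsilon$ on the interval. This is trivial for $\epsilon\ge1/8$. Otherwise, the positive part is bounded by \eqref{eq:upper}. The mean is bounded below by \eqref{eq:one} and \eqref{eq:crude} on the preceding interval, because $\E q_t$ is nondecreasing.

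Apply It\^o's formula to $G_w(\zeta)$. As $r_t$ moves by $O(\sqrt\epsilon)$, \eqref{eq:ito} shows that the average of $\E(T_2+G_w''T_1^2)$ is at most $C/(N\sqrt\epsilon)=Cw^3\epsilon$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:T}
\overline{\E T}\le C\sqrt\epsilon\,w\,(w^2+\overline V)^{1/2}.
\end{equation}
Next take $\psi(q)=\min(q,r_*)-r_t$ in \eqref{eq:sd}. By Step 3, $\psi F_t\ge c_0\sqrt\epsilon\,\psi^2-C_0\sqrt\epsilon\,(q-r_*)_+^2$. With \eqref{eq:upper} this yields
\[
V\le C_0(V_1+\Delta^2/\epsilon)+C/(N\epsilon)+C\,\E T/\sqrt\epsilon .
\]
Averaging and using \eqref{eq:T}, we obtain $\overline V\le C_0\Delta_++CN^{-1/2}+Cw^2$.

Finally take $\psi=1$ and expand $F_t$ and $K$ around $r_t$. Using \eqref{eq:T} once more,
\[
\overline{\E K(q_t)-K(r_t)}\le\epsilon^{-1/2}\big(C_0\Delta_++CN^{-1/2}+CN^{-2/3}/\epsilon\big).
\]
Multiply by $\epsilon$ and sum over dyadic $\epsilon\ge N^{-1/3}$. This proves \eqref{eq:goal}.\qed

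\section{One level of high critical points}\label{sec:level}

\subsection{Setting}
Let $\bar\kappa_\inn$ be a finite positive combination of decreasing exponentials, and let $\bar v=-\bar\kappa_\inn'$. Let $p(s)$ be the limit of $\E\log Z/(\beta N)$ for the model $\M(s,\bar v(s))$ defined by $\bar\kappa_\inn$. The limit exists by \cite{Tal06,Chen}, and is locally uniform in $s$. Suppose there are $\lambda,\delta>0$, a compact interval $J\subset(0,\infty)$ and $s_*\in J$ such that
\begin{equation}\label{eq:loc}
p(s)-\lambda s/2+\delta(1+s)\le p(s_*)-\lambda s_*/2\qquad(s\notin J,\ \beta\in I).
\end{equation}
We choose $y>0$ small, then $\varepsilon>0$ small, and then $\ell$ large. Put
\[
E=\lambda\ell,\qquad A=E/y,\qquad\bar\kappa_\out(z)=Ae^{-z/\ell}.
\]
Let $S$ satisfy $|\log S/(y^2A)-1|\le\varepsilon^2$. Let $\kappa=\kappa_\out+\kappa_\inn$ be a sum of two kernels whose second derivatives are within $S^{-10}$ of those of $\bar\kappa_\out$ and $\bar\kappa_\inn$ in $C^{10}([0,2S])$.

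We study $\M(S,0)$, with the corresponding splittings $H=H_\out+H_\inn$ and $K=K_\out+K_\inn$. A quantity is \emph{negligible} if it is $O(S^{-1/2})$, together with three derivatives in the variables $u$, $s$ and $\log S$ on which it depends. For example, $K_\out(S-s)-\bar\kappa_\out(s)$ is negligible. All estimates are uniform in $S$.

Let $z(\bs,\br)=|\bs-\br|^2/2N$ and $\cp(\bs,z_0)=\{\br\in\Sp_S:z(\bs,\br)\le z_0\}$. Call $\bs$ \emph{$\varepsilon$-good} if, for $\br\in\cp(\bs,\ell^4/\varepsilon)$, $0\le s\le\ell$ and $j+k\le3$,
\[
\Big|\nabla_{\br}^j\partial_s^k\Big(H_\out(\br_s)-NEe^{-(z(\bs,\br)+s/2)/\ell}\Big)\Big|\le\varepsilon NE(N\ell)^{-j/2}\ell^{-k},\qquad|H_\inn(\br)|\le\varepsilon NE .
\]
We also require that $\|\nabla^jH_\out\|,\|\nabla^jH_\inn\|\le C_\ell N^{1-j/2}$ on the whole ball for $j\le3$, with $C_\ell$ a large constant.

Suppose $H_\out$ is shifted by $uNK_\out(r(\bs,\cdot))$, with $|u/y-1|\le\varepsilon^{3/2}$. Then
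\begin{equation}\label{eq:goodp}
\PP(\bs\text{ is not $\varepsilon$-good})\le e^{-c\varepsilon^2\ell N},
\end{equation}
with $c$ independent of $\varepsilon$ and $\ell$. Indeed, the shift produces the required profile. In the above normalization each centered derivative has variance $O(NA)$, and the index set has metric entropy $O(N\log\ell)$. So \eqref{eq:goodp} follows from Dudley's bound and the Borell--TIS inequality \cite{AT}.

If $\bs$ is $\varepsilon$-good, then $\br\mapsto H_\out(\br_s)$ has Hessian at most $-c\lambda$ on $\cp(\bs,\ell/8)$. For $s=0$ it has a unique critical point $\bp$ there, with $z(\bs,\bp)\le C\varepsilon^2\ell$. This point is $C_1\varepsilon$-good for an absolute constant $C_1$, which we fix with room to spare. A \emph{peak} is a $C_1\varepsilon$-good critical point of $H_\out$.

For a $C_1\varepsilon$-good point $\bp$, \emph{its cap} is $\cp(\bp,10C_1\varepsilon\ell)$, and $Z^{\bp}$ is the integral of $e^{\beta H}$ over it. Let $Z(\bs)$ be the integral over $\cp(\bs,\ell)$. Call $\bs$ \emph{isolated} if $H(\bs)\ge0.99NE>H(\br)$ whenever $\ell/4\le z(\bs,\br)\le\ell^4$. Distinct peaks have disjoint caps, and every $C_1\varepsilon$-good $\bp$ has the following properties.
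\begin{enumerate}
\item[(G1)] Each $\bs$ in its cap is isolated and satisfies $Z^{\bp}\le Z(\bs)\le2Z^{\bp}$.
\item[(G2)] For $s$ in a compact subset of $(0,10C_1\varepsilon\ell)$, the band $|\si(\cdot,\bp)-s|\le N^{-1/2}$ has mass at least $cZ_{\bp,s}$.
\item[(G3)] For such $s$, if the band $|\si(\cdot,\bp)-s|\le\varrho N^{-1/2}$ has mass at least $Z^{\bp}/8$, then $Z^{\bp}\le C_\varrho Z_{\bp,s}$.
\end{enumerate}
Property (G1) is read off the profile. For the others, the derivative bounds show that $f(s)=\log Z_{\bp,s}$ satisfies $f''\ge-CN$. Together with \eqref{eq:coarea} this gives (G2), and so $f\le\log Z^{\bp}+C$. In (G3), $f$ comes within $C_\varrho$ of this bound at some point of the window. At such a point $|f'|\le C_\varrho\sqrt N$, and (G3) follows.

\subsection{Tightness of the free energy}
Define
\[
w_t(\bs)=\frac{e^{\beta H(\bs)}}{Z(\bs)+e^{\beta t}},\qquad\cN(t)=\E\int w_t\,d\bs,\qquad e^{\Lambda(u)}=\E\int e^{\beta H(\bs)}Z(\bs)^{x-1}d\bs .
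\]
One should think of $\cN(t)$ as the expected number of caps with free energy above $t$. Let $Q_u$ be the law of (disorder, $\bs$) with density proportional to $e^{\beta H(\bs)}Z(\bs)^{x-1}$. From now on $|u/y-1|\le\varepsilon^{3/2}$.

\begin{lem}\label{lem:crude}
We have $\Lambda(u)=N\big(\frac12\log S+\frac12u^2A+o(\ell)\big)$ as $\ell\to\infty$, and $Q_u(\bs\text{ is not $\varepsilon$-good})\le e^{-N}$.
\end{lem}

\begin{proof}
In this proof $C$ does not depend on $\varepsilon$ or $\ell$. By Jensen's inequality on $\cp(\bs,1)$,
\[
e^{\beta H(\bs)}Z(\bs)^{x-1}\le\exp(uH_\out(\bs)+CN+Y),
\]
where $Y$ is a centered Gaussian variable whose variance, and whose covariance with $H_\out(\bs)$, are $O(N)$. Absorb $e^{uH_\out(\bs)}$ into a shift of $H_\out$. By the Cauchy--Schwarz inequality, an event contributes at most $S^{N/2}e^{Nu^2A/2+CN}$ times the square root of its shifted probability. This gives the upper bound.

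For the lower bound, use \eqref{eq:goodp} with $E$ replaced by $uA$ and with an arbitrarily small tolerance $\varepsilon'$. On that event $Z(\bs)\le e^{\beta H(\bs)+C\varepsilon'\ell N}$. The last assertion now follows from \eqref{eq:goodp}.
\end{proof}

Constants may now depend on $\varepsilon$ and $\ell$.

\begin{lem}\label{lem:tight}
There is $t_*$ with $\cN(t_*)=100$. Let $Q^*$ be the law with density proportional to $w_{t_*}$, and let $W=\int w_{t_*}1_{\bs\text{ isolated}}\,d\bs$.
\begin{enumerate}
\item[(a)] $t_*=\min_uu^{-1}\big(\Lambda(u)-\frac12\log(1+\Lambda''(u))\big)+O(1)$, and $\Lambda''\le CN$.
\item[(b)] $Q^*\le C\sqrt N\,Q_u$ for some $u$, and $\cN(t_*+b)\le100e^{-yb/2}$ for $b\ge0$.
\item[(c)] $\E W^2\le C$ and $\PP(\log Z\ge\beta t_*)\ge0.9$.
\item[(d)] $\PP(\log Z\ge\beta(t_*+b))\le200e^{-yb/2}$ for $b\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
The weight $w_t$ is jointly log-concave in $t$ and the disorder. So $\cN$ is log-concave, by Pr\'ekopa's theorem \cite{Pre}. Moreover
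\[
\int e^{ut}\cN(t)\,dt=\frac{\pi/\beta}{\sin\pi x}\,e^{\Lambda(u)}.
\]
The density proportional to $e^{ut}\cN(t)$ thus has variance $\asymp1+\Lambda''(u)$, and $\Lambda''\le CN$ by Section \ref{sec:lc}. The maximum of a log-concave density is comparable to the inverse of its standard deviation. Hence
\[
\hat\Lambda(u):=\max_t\big(ut+\log(\cN(t)/100)\big)=\Lambda(u)-\tfrac12\log(1+\Lambda''(u))+O(1).
\]
By Lemma \ref{lem:crude}, $\hat\Lambda(u)/u$ has its minimum in the interior of our range of $u$. By Legendre duality the minimum is a point $t_*$ with $\cN(t_*)=100$, and the minimizer is $u=-(\log\cN)'(t_*)$. This gives (a). With the inequality $w_t\le e^{\beta H}Z(\bs)^{x-1}e^{-ut}$, it also gives (b). Part (d) follows from (b), since $\int w_t\ge Z/(Z+e^{\beta t})$.

For (c), Lemma \ref{lem:crude} and (b) give $\E W\ge99.9$. Two isolated points have $z<\ell/4$ or $z>\ell^4$. Since $\int_{\cp(\bs,\ell/4)}w_t\le1$, pairs of the first kind contribute at most $W$ to $W^2$. We show below that
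\begin{equation}\label{eq:far}
\E\iint_{z(\bs,\bs')>\ell^4}w_t(\bs)w_t(\bs')\le1.01\,\cN(t)^2 .
\end{equation}
Then $\Var W\le230$, so $\PP(W\ge1)\ge0.9$. As $W\le Ze^{-\beta t_*}$, (c) follows.

To prove \eqref{eq:far}, fix $\bs,\bs'$. Use two copies of $H$ with cross-covariance $\tau NK$, one for each weight. Regard $Z(\bs)+e^{\beta t}$ as the partition function of $\cp(\bs,\ell)$ together with an atom at the origin. Let $\br_1,\br_2$ be samples from this Gibbs measure, put $\br_0=\bs$, and define $\br_j'$ similarly. Let $r_{ij}=r(\br_i,\br_j')/S$. For $\ell$ large, $\beta^2|K(Sr_{ij})|\le\delta_0r_{ij}^2$, with $\delta_0$ as small as we wish. Set
\[
\Psi(\tau)=\sum_{i,j\in\{0,1\}}\E\,w_t(\bs)w_t(\bs')\big\langle e^{128\delta_0(1-\tau)Nr_{ij}^2}\big\rangle .
\]
Differentiating the Gaussian law in $\tau$ inserts the factor $\beta^2N\sum_{k,l\le2}c_kc_lK(Sr_{kl})$, with $c=(1,1,-2)$. Use $Xe^{\mu Y}\le Xe^{\mu X}+Ye^{\mu Y}$ and the exchangeability of the indices $1$ and $2$. These terms are then dominated by the derivative of the exponent, so $\Psi'\le0$.

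Now integrate $\Psi(0)$ over all pairs $\bs,\bs'$. The two systems are independent and rotation invariant. So each $r_{ij}$ is either zero or distributed as the overlap of two uniform points. The integral is at most $4.04\,\cN(t)^2$ for $\delta_0$ small, while $\Psi(1)=4\E w_t(\bs)w_t(\bs')$.
\end{proof}

\subsection{Sections around peaks}
Let $r_s=\sqrt{S(S-s)}$, and define
\begin{align*}
v(s,S)&=K'(S-s)-K_\out'(r_s)^2/K_\out'(S),\\
\Gamma(u,s,S)&=\frac12+\frac12\log\frac S{K_\out'(S)}+\frac{u^2}2K(S-s)+\min_{\chi>0}\Big(\bar\lambda\chi-1-\log\chi+\frac{\chi^2K_\out'(S)}{2S}\Big),
\end{align*}
where $\bar\lambda=ur_sK_\out'(r_s)/S$. Up to negligible terms, $v(s,S)=\bar v(s)$ and
\begin{equation}\label{eq:Gamma}
\Gamma=\frac12\log S+\log u-\frac s{2\ell}+\frac{u^2}2\big(Ae^{-s/\ell}+\bar\kappa_\inn(s)\big)+\frac12+\frac12\log\frac\lambda y .
\end{equation}

\begin{lem}\label{lem:sect}
We have
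\[
\Lambda(u)=\max_{s\in J}\big[N\Gamma(u,s,S)+u\Phi(u,s,v(s,S))\big]+O(1).
\]
With $Q^*$-probability at least $1-e^{-cN}$, $\bs$ is $\varepsilon$-good and its peak $\bp$ satisfies $\operatorname{dist}(\si(\bs,\bp),J)\le1$.
\end{lem}

\begin{proof}
Let $\mathcal T(s)=\E\sum_{\rm peaks}Z_{\bp,s}^x$.

\emph{Reduction to one section.} By (G1), $\E\sum(Z^{\bp})^x\le2e^\Lambda$. So (G2) gives $\mathcal T(s)\le Ce^\Lambda$ for $s\in J$.

Fix $\bs$. On the event that it is good, strong concavity shows that its peak is a $C$-Lipschitz function of the disorder. So $\si(\bs,\bp)$ is $CN^{-1/2}$-Lipschitz there. Extend it to a Lipschitz function everywhere. By Section \ref{sec:lc}, under $Q_u$ it is concentrated on the scale $N^{-1/2}$ around some $s_0\le C\varepsilon^2\ell$. This $s_0$ is bounded away from zero, because by the gradient bound a small enough cap around $\bp$ has mass at most $e^{-N}Z^{\bp}$.

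Let $Z_\varrho^{\bp}$ be the mass of the band $|\si-s_0|\le\varrho N^{-1/2}$. For large $\varrho$ we have $\E\sum Z_\varrho^{\bp}(Z^{\bp})^{x-1}\ge\frac34e^\Lambda$. The peaks with $Z_\varrho^{\bp}<Z^{\bp}/8$ contribute at most $\frac14e^\Lambda$. By (G3), $e^\Lambda\le C\mathcal T(s_0)$.

\emph{The Kac--Rice formula.} We claim that, for $s$ in a compact subset of $(0,10C_1\varepsilon\ell)$,
\begin{equation}\label{eq:KR}
\mathcal T(s)\le C\exp\big(N\Gamma+u\Phi(u,s,v(s,S))\big),
\end{equation}
and that the reverse inequality holds, up to a constant, for $s\in J$.

Apply the Kac--Rice formula \cite{AT} as in \cite[Section 4.1]{BSZ}. The area of the sphere times the density of the gradient is $\asymp(eS/K_\out'(S))^{N/2}$. The Hessian at $\bp$ is $\mathbf G-\lambda'$. Here $\mathbf G$ is a GOE matrix with entries of variance $K_\out''(S)/N$, and $\lambda'=\bp\cdot\nabla H_\out(\bp)/(NS)$. The section carries $H(\bp_s)$ plus a copy of $\M(s,v(s,S))$, whose partition function we call $\tilde Z$. The pair $(H(\bp_s),\lambda')$ is independent of $(\mathbf G,\tilde Z)$.

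The factor $e^{uH(\bp_s)}$ contributes $e^{Nu^2K(S-s)/2}$. It leaves $\lambda'$ Gaussian, with mean $\bar\lambda$ and variance $(K_\out''(S)+K_\out'(S)/S)/N$. At a peak, $\|\mathbf G\|$ and $|\lambda'-\lambda|$ are $O(\varepsilon\lambda)$. We therefore restrict $\lambda'$ to a window of this size around $\lambda$ that contains $\bar\lambda$ in its interior. The absolute determinant is $e^{\operatorname{tr}f(\mathbf G)}$, for a smooth compactly supported $f$ equal to $\log(\lambda'-\cdot)$ on $[-\lambda/2,\lambda/2]$. By \cite{Joh},
\[
\E\operatorname{tr}f(\mathbf G)=N\min_{\chi\le K_\out''(S)^{-1/2}}\big(\lambda'\chi-1-\log\chi-\tfrac12K_\out''(S)\chi^2\big)+O(1),
\]
the minimum being the logarithmic potential of the semicircle law. It is concave in $\lambda'$. Laplace's method in $\lambda'$ produces the last term of $\Gamma$.

It remains to see that $\Xi=\operatorname{tr}f(\mathbf G)-\E\operatorname{tr}f(\mathbf G)$ satisfies $\E e^\Xi\tilde Z^x\asymp\E\tilde Z^x$. Use the law with density $e^{\beta H(\bs)}\tilde Z^{x-1}$, with $\bs$ in the section. The variable $\Xi$ is $C$-Lipschitz in the disorder, so it suffices to bound its mean. Solving the Ornstein--Uhlenbeck equation for $\Xi$ expresses that mean as $O(1/N)$ times
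\[
\E\operatorname{tr}\big[\mathbf F\,(\bs\bs^T-(1-x)\langle\br\br^T\rangle)\big],
\]
where $\bs,\br$ are measured from the center of the section and $\mathbf F$ is an average of matrices $f'(\cdot)$. As $\|\mathbf F\|\le C$, the mean is $O(1)$. This proves \eqref{eq:KR}.

For the reverse inequality we must check that $\bp$ is good with probability near one under the resulting law. After the shift by $e^{uH(\bp_s)}$, the bound \eqref{eq:goodp} still applies when $s\in J$, since conditioning on the gradient only reduces the fluctuations. The remaining density has $L^2$ norm at most $e^{CN}$, with $C$ independent of $\ell$. This suffices for $\ell$ large.

\emph{Localization.} We have $0\le\Phi-\E\log\tilde Z/\beta\le uNK_{s,v}(s)/2$ by Gaussian concentration. The outer component changes $\E\log\tilde Z/\beta$ by at most $CNs\sqrt{\lambda/(y\ell)}$. With \eqref{eq:Gamma}, for $s\le10C_1\varepsilon\ell$ and $\ell$ large,
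\[
\Gamma/u+\Phi/N={\rm const}+p(s)-\lambda s/2+O\big((y+\varepsilon)(1+s)\big),
\]
where the implied constant depends only on $\bar\kappa_\inn$ and $\lambda$. Since $\mathcal T(s_*)\le C\mathcal T(s_0)$, \eqref{eq:loc} forces $s_0\in J$. Both assertions follow, the second by Lemma \ref{lem:tight}(b).
\end{proof}

\section{The free energy on a band}\label{sec:mid}

We apply Section \ref{sec:level} in dimension $N-1$, with $\bar\kappa_\inn=\bar\kappa_3$ and $\lambda=1/\omega(a_0)$. We take $s_*$ as in Section \ref{sec:marg}, and for $J$ a small interval around it.

To check \eqref{eq:loc}, write the Crisanti--Sommers formula \cite{Tal06,Chen} as
\[
2p(s)=\inf_\chi\Big[\int_0^s\Big(\bar\kappa_3''\chi+\frac1\chi-\frac1{\beta z}\Big)dz+\frac{\log s}\beta+\bar v(s)\chi(s)\Big].
\]
The infimum is over concave nondecreasing $\chi$ on $[0,\infty)$ that equal $\beta z$ near zero. The bracket has derivative $1/\chi+\bar v\chi'$ in $s$, which is nonincreasing. So $p$ is concave. By Proposition \ref{prop:value} and polynomial approximation, $p(s)=P(0+,s,\bar v(s))$ near $s_*$. There $p'(s)=1/(2\omega(a))$, where $s=a+\omega(a)^2\bar v(a)$ has positive derivative in $a$. Hence $p''<0$ on $J$ and $p'(s_*)=\lambda/2$, which gives \eqref{eq:loc}.

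Let $S_2=e^{\lambda y\ell}$ and $\mathcal J=[S_2^{1-\varepsilon^2},S_2^{1+\varepsilon^2}]$. For $S\in\mathcal J$, denote the level $t_*$ of Lemma \ref{lem:tight} by $f_\beta(S)$.

\begin{prop}\label{prop:band}
On $\mathcal J$,
\[
f_\beta(S)=N\big(g_*(S)+\phi_\beta\big)+V_\beta(S)+O(1).
\]
Here $g_*$ is smooth and does not depend on $\beta$ or $N$. The function $V_\beta$ is continuous, and its supremum norm and total variation are at most $C\sqrt N$.
\end{prop}

\begin{proof}
The function $u\Phi$ is convex in $u$, and $\partial_u^2\Gamma>0$ for large $\ell$. By Lemma \ref{lem:sect}, the second difference of $\Lambda$ with step $b$ is at least $cNb^2-C$. For $b$ a large multiple of $N^{-1/2}$, this forces the log-concave density proportional to $e^{ut}\cN(t)$ to have variance at least $cN$. So $\Lambda''\asymp N$, and Lemmas \ref{lem:tight} and \ref{lem:sect} give
\begin{equation}\label{eq:minmax}
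f_\beta(S)=N\phi_\beta+\min_u\max_{s\in J}\Big[Ng(u,s,S)-e(u,s,v(s,S))-\frac{\log N}{2u}\Big]+O(1).
\end{equation}
Here $g=\Gamma/u+P(u,s,v(s,S))-\phi_\beta$, which does not depend on $\beta$.

The function $P(u,s,\bar v(s))$ is smooth up to $u=0$. By \eqref{eq:Gamma}, for $y$ small and $\ell$ large,
\[
g_{uu}\asymp\ell,\qquad c_0\le-g_{ss}\le C_0,\qquad|g_{us}+\lambda/(2y)|\le C_0 .
\]
Also $Sg_{uS}+1/(2u^2)$ and $Sg_{sS}$ are negligible. So $g$ has a unique saddle point $(u(S),s(S))$, which is interior. Let $g_*(S)$ be its value. Differentiating the saddle point equations gives
\[
Su'\asymp1/\ell,\qquad s'<0,\qquad0<u'\le C_0y|s'| .
\]

Since $|e|\le C\sqrt N$, we may restrict \eqref{eq:minmax} to $(u,s)=(u(S),s(S))+\zeta$, with $\zeta$ in a fixed box of size $O(N^{-1/4})$. Fix such a $\zeta$ and vary $S$. The gradient of $g$ in $(u,s)$ vanishes along the curve of saddle points. Hence $N(g-g_*)$ has derivative $O(N|\zeta|^2)=O(\sqrt N)$.

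Next, $\kappa''(s)+\partial_sv(s,S)=O(1/\ell)$, and $S\partial_Sv$ is negligible. So Proposition \ref{prop:value} gives
\[
\frac{de}{dS}=u'\,\partial_ue+|s'|\,\big(\chi_*^{-2}+o(1)\big)\,\partial_ve+O(\sqrt N),
\]
where $o(1)\to0$ as $\ell\to\infty$. By Proposition \ref{prop:mono}, this is at least $(c_0-C_0y)|s'|(\partial_ve)_+-C\sqrt N$. For $y$ small it is at least $-C\sqrt N$.

Thus, for each $\zeta$, the bracket in \eqref{eq:minmax} minus $Ng_*(S)+C\sqrt NS$ is nonincreasing in $S$. The same holds after taking the maximum and minimum over $\zeta$. Let $V_\beta$ be the min--max minus $Ng_*$. It is continuous and $O(\sqrt N)$, and $V_\beta-C\sqrt NS$ is nonincreasing. The bound on the variation follows.
\end{proof}

Denote the parameters chosen here by $y_2,\varepsilon_2,\ell_2,E_2$, and the function $\bar\kappa_\out$ by $\bar\kappa_2$.

\section{The common critical point}\label{sec:top}

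\subsection{Choice of the mixtures}
We apply Section \ref{sec:level} again, in dimension $N$, with
\[
\bar\kappa_\inn=\bar\kappa_2+\bar\kappa_3,\qquad\lambda=1/S_2,\qquad s_*=S_2,\qquad J=[S_2^{1-\varepsilon_2^2/2},S_2^{1+\varepsilon_2^2/2}].
\]
To check \eqref{eq:loc}, cover $\Sp_s$ by $(C(2+s))^{N/2}$ caps with $z\le1$. Bound $\E Z^{y_2/\beta}$ by the sum over the caps, using the Borell--TIS inequality in each. This gives
\[
p(s)\le\frac{\log(2+s)}{2y_2}+\frac{E_2}2+C
\]
for all $s$, with $C$ independent of $\ell_2$. On the other hand, Lemmas \ref{lem:crude} and \ref{lem:tight} give $p(S_2)\ge E_2-o(\ell_2)$. Since $\log S_2=y_2E_2$, \eqref{eq:loc} holds for large $\ell_2$.

Let $J'=[\frac12\min J,2\max J]\subset\mathcal J$. For large $\ell_2$, $\bar\kappa_\inn$ and its first ten derivatives are at most $S_2^{-100}e^{-z/2\ell_2}$ for $z\ge\frac14\min J'$.

Now choose $y\le y_2/16$, $\varepsilon$ and $\ell$. Write $\bar\kappa_1=\bar\kappa_\out$ and $S_0=e^{\lambda y\ell}$. Since $\bar\kappa_1''=O(1/\ell)$, for large $\ell$ the function $\bar\kappa_1+\bar\kappa_2$ satisfies the closeness required of the outer kernel in Section \ref{sec:mid}.

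The functions $\bar\kappa_j(S_0(1-x))$ have positive Taylor coefficients. Keep the degrees $2,\dots,D$, with $D$ large, and let $U_0$ be a small neighborhood of the sum of the three polynomials. Split each $\nu\in U_0$ into three parts, coefficient by coefficient, in the same proportions. Then $\kappa(z)=\nu(1-z/S_0)=\kappa_1+\kappa_2+\kappa_3$ satisfies all the above assumptions, with constants uniform over $U_0$.

After rescaling, $\M(S_0,0)$ is the model with mixture $\nu$. For $S=(1-\theta)S_0$, $\M(S,0)$ is the model with mixture
\begin{equation}\label{eq:theta}
\nu^\theta(x)=\nu(\theta+(1-\theta)x)-\nu(\theta)-\nu'(\theta)(1-\theta)x .
\end{equation}
We let $S$ range over $[S_0/2,S_0]$. The point of this family is that \emph{the models $\M(s,0)$ on the bands do not depend on $S$}.

\subsection{Centers of bands}
Say that $H_\inn$ is \emph{flat} on a set if $|\nabla_{\br}^j\partial_s^kH_\inn(\br_s)|\le S_2^{-10}N^{1-j/2}$ there, for $j+k\le3$ and $s\in J'$. For $s\in J'$, an \emph{$s$-peak} is a $C_1\varepsilon$-good critical point $\bp$ of $\br\mapsto H(\br_s)$ such that $H_\inn$ is flat on $\cp(\bp,4)$. So $\bp_s$ is a critical point of the full Hamiltonian on $\Sp_{S-s}$.

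Distinct $s$-peaks have disjoint caps. Indeed, two $s$-peaks whose caps meet are both very close to the same critical point of $H_\out(\br_s)$. Near that point $H(\br_s)$ is strictly concave.

\begin{lem}\label{lem:center}
There is $s_\beta=s_\beta(S)\in J'$ such that the following holds for $s\in J'$. With $Q^*$-probability at least $1-e^{-cN}$, $\bs$ lies in the cap of an $s$-peak $\bp(s)$. Moreover, there is $m_s$ with $\frac12|s-s_\beta|\le|m_s-s|\le\frac32|s-s_\beta|$ such that
\[
Q^*\big(|\si(\bs,\bp(s))-m_s|>b\big)\le Ce^{-cNb^2}+e^{-cN}\qquad(b>0).
\]
\end{lem}

\begin{proof}
Fix $\bs$. By integration by parts, the $Q^*$-mean of $H_\inn(\br_s)$ is a bounded mixture of the functions $NK_\inn(r(\bs',\br_s))$, $\bs'\in\Sp_S$. Here $r(\bs',\br_s)\le S-s/2$. By the decay of $\bar\kappa_\inn$ and Section \ref{sec:lc}, $H_\inn$ is flat on $\cp(\bs,10\max J')$ with probability at least $1-e^{-cN}$. Intersect this event with that of Lemma \ref{lem:sect}, and let $\bp$ be the peak of $\bs$.

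On $\cp(\bp,4)$, the function $H(\br_s)$ has Hessian at most $-c\lambda$. Its gradient at $\bp$, and the $s$-derivative of its gradient, are at most $CS_2^{-10}\sqrt N$ for large $\ell$. So it has a unique critical point $\bp(s)$ there, and $|\bp(s)-\bp|+|\bp'(s)|\le S_2^{-5}\sqrt N$. This point is an $s$-peak.

It follows that $\si(\bs,\bp(s))$ is within $2$ of $J$ and is $\frac12$-Lipschitz in $s$. As in Lemma \ref{lem:sect}, it is $CN^{-1/2}$-Lipschitz in the disorder. Let $m_s$ be its mean on our event, and let $s_\beta$ be the fixed point of $s\mapsto m_s$. Section \ref{sec:lc} gives the tail bound.
\end{proof}

Let $\Gamma_s(u)$ be defined as $\Gamma$, with $(K_\out,S,s)$ replaced by $(K,S-s,0)$. Up to a negligible term,
\[
\Gamma_s(u)=\tfrac12+\tfrac12\log\big(Su^2K'(S-s)\big)+\tfrac12u^2K(S-s).
\]
Define
\[
h(S,s)=\min_uu^{-1}\big(N\Gamma_s(u)-\tfrac12\log N\big),\qquad\psi_\beta(S,s)=h(S,s)+f_\beta(s),
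\]
and let $u_s=y(1+O(\varepsilon^2))$ be the minimizer. Note that $h=N\Gamma_s'(u_s)$, and that $h$ does not depend on $\beta$.

Repeat the Kac--Rice computation of Lemma \ref{lem:sect}, now for $H$ on $\Sp_{S-s}$. With the weight $e^{u_sH(\bp_s)}$, the total mass is $\asymp e^{N\Gamma_s(u_s)}=\sqrt Ne^{u_sh}$. Under the normalized measure, $\lambda'$ is concentrated on the scale $N^{-1/2}$. Given $\lambda'$, the height $H(\bp_s)$ is Gaussian, with variance $\asymp N$ because $K$ is not a monomial. Its mean is $h+O(\sqrt N)$ for typical $\lambda'$. Consequently:
\begin{itemize}
\item The intensity of $s$-peaks with $H(\bp_s)=h+b$ is at most $Ce^{-u_sb}db$, and it is at least $c\,db$ for $0\le b\le1$.
\item Given the height and $\lambda'$, the section through $\bp_s$ carries the model $\M(s,0)$. Its law is reweighted by a factor $e^\Xi$ whose positive and negative moments are bounded.
\end{itemize}
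For the lower bound we use that goodness and flatness hold with probability tending to one. Indeed, for typical $\lambda'$ the conditional mean of $H$ is $N(u_sK(r)+\chi rK'(r)/(S-s))+O(\sqrt N)$, where $r=r(\bp_s,\cdot)$ and $\chi=O(1/\lambda)$. This has the required profile, and its inner part is flat.

Call an $s$-peak \emph{$\beta$-heavy} if $H(\bp_s)\ge h$ and $Z_{\bp,s}\ge e^{\beta(H(\bp_s)+f_\beta(s))}$. By Lemma \ref{lem:tight}(c) for $\M(s,0)$, the second condition has probability at least $0.9$ before reweighting. Hence
\begin{equation}\label{eq:heavy}
\E\,\#\{s\text{-peaks that are both $\beta$-heavy and $\beta'$-heavy}\}\ge c .
\end{equation}

\begin{lem}\label{lem:profile}
Let $t_*$ be the level of Lemma \ref{lem:tight} for $\M(S,0)$. For $s\in J'$,
\[
\psi_\beta(S,s)\le t_*+C-cN(s-s_\beta)^2 .
\]
If $|s-s_\beta|\le\varrho N^{-1/2}$, then $\psi_\beta(S,s)\ge t_*-C_\varrho$.
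\end{lem}

\begin{proof}
By (G1) and Lemma \ref{lem:tight}(b), the expected number of $s$-peaks with $Z^{\bp}>e^{\beta(t_*+b)}$ is at most $Ce^{-yb/2}$. So \eqref{eq:heavy} remains true if we also require $Z^{\bp}\le Ce^{\beta t_*}$. By (G2), for each such peak the band $|\si-s|\le N^{-1/2}$ contributes at least $ce^{\beta(\psi_\beta-t_*)}$ to $\int w_{t_*}$. By Lemma \ref{lem:center}, these bands contribute at most $Ce^{-cN(s-s_\beta)^2}$ in expectation. This proves the first bound.

For the second, let $Z^{\bp}_{\varrho'}$ be the mass of the band $|\si-s|\le\varrho'N^{-1/2}$. For large $\varrho'$, Lemma \ref{lem:center} and (G1) give, with sums over $s$-peaks,
\[
\E\sum\frac{Z^{\bp}_{\varrho'}}{Z^{\bp}+e^{\beta t_*}}\ge50,\qquad\E\sum\frac{Z^{\bp}}{Z^{\bp}+e^{\beta t_*}}\le200 .
\]
Discard the terms with $Z^{\bp}_{\varrho'}<Z^{\bp}/8$ and apply (G3). We obtain $\E\sum\min(1,Z_{\bp,s}e^{-\beta t_*})\ge c_\varrho$.

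Apply Lemma \ref{lem:tight}(d) to $\M(s,0)$, recalling that $4y<y_2/2$. With the Cauchy--Schwarz inequality and $\min(1,X)\le X^{2y/\beta}$, the left side is at most
\[
C\int e^{-u_sb}\min\big(1,e^{2y(\psi_\beta+b-t_*)}\big)\,db\le Ce^{u_s(\psi_\beta-t_*)} .\qedhere
\]
\end{proof}

\subsection{The radii agree}

\begin{prop}\label{prop:radii}
For $\beta,\beta'\in I$,
\[
\int_{S_0/2}^{S_0}|s_\beta(S)-s_{\beta'}(S)|\,dS\le CN^{-1/2}.
\]
\end{prop}

\begin{proof}
By the envelope theorem, $\partial_Sh$ is $N/(2u_sS)$ times one plus a negligible term. Up to negligible terms and $O(\log N/N)$, the equation for $u_s$ is
\[
u^2K(S-s)=\log(Su^2K'(S-s))-1 .
\]
Differentiate it in $s$, and recall that $\bar\kappa_\inn$ is very small on $J'$. This gives $\partial_su_s\asymp1/\ell$. Hence
\begin{equation}\label{eq:twist}
\partial_s\partial_Sh\le-cN .
\end{equation}

Let $\hat\psi_\beta=h+N(g_*+\phi_\beta)+V_\beta$, which is continuous and equals $\psi_\beta+O(1)$ by Proposition \ref{prop:band}. Let $\Psi_\beta(S)$ be its maximum over $s\in J'$, attained at $\hat s_\beta(S)$. By Lemma \ref{lem:profile}, $|\hat s_\beta-s_\beta|\le CN^{-1/2}$. The function $\Psi_\beta$ is Lipschitz, and $\Psi_\beta'=\partial_Sh(S,\hat s_\beta)$ almost everywhere. By \eqref{eq:twist},
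\[
cN\int|\hat s_\beta-\hat s_{\beta'}|\,dS\le{\rm TV}(\Psi_\beta-\Psi_{\beta'}),
\]
where TV denotes total variation.

The difference $d=\hat\psi_\beta-\hat\psi_{\beta'}$ depends on $s$ only, and ${\rm TV}(d)\le C\sqrt N$ by Proposition \ref{prop:band}. It remains to show that ${\rm TV}(\Psi_\beta-\Psi_{\beta'})\le{\rm TV}(d)$. Fix a level $b$, and let $s(S)$ maximize $\max(\hat\psi_\beta-b,\hat\psi_{\beta'})$. By \eqref{eq:twist}, $s(S)$ is monotone. If $\Psi_\beta(S)-\Psi_{\beta'}(S)>b$ then $d(s(S))>b$, and likewise with both inequalities reversed. So $\Psi_\beta-\Psi_{\beta'}$ crosses the level $b$ at most as often as $d$ does. Integrate over $b$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:band}}
Fix $\nu\in U_0$, and let $S$ satisfy $|s_\beta-s_{\beta'}|\le\varrho N^{-1/2}$. Take $s=s_\beta$, and let $X$ be the number of $s$-peaks that are heavy for both temperatures. Write $t_*,t_*'$ for the two levels given by Lemma \ref{lem:tight}.

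By Lemma \ref{lem:profile} and (G2), each such peak has a band $|\si-s|\le N^{-1/2}$ of mass at least $c_\varrho e^{\beta t_*}$ at $\beta$, and at least $c_\varrho e^{\beta't_*'}$ at $\beta'$. By (G1), $X\le C_\varrho W$. So $\E X^2\le C_\varrho$ by Lemma \ref{lem:tight}(c), while $\E X\ge c$ by \eqref{eq:heavy}. Hence $\PP(X\ge1)\ge c_\varrho$.

By Lemma \ref{lem:tight}(d), outside an event of probability $c_\varrho/2$ the two partition functions are at most $C_\varrho e^{\beta t_*}$ and $C_\varrho e^{\beta't_*'}$. Thus, with probability bounded below, both Gibbs measures give mass bounded below to the same band. After rescaling, this band is contained in ${\rm Band}(\mm,N^{-1/2})$, where $\mm=\bp_s/\sqrt S$ is a critical point and $q=1-s/S>0.9$. Two points of the band have overlap at least $2q-1-o(1)>\frac12$. So the conclusions of both theorems hold for the mixture $\nu^\theta$ of \eqref{eq:theta}.

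By Proposition \ref{prop:radii}, for each $\nu\in U_0$ the excluded values of $\theta\in[0,\frac12]$ have measure at most $C/\varrho$. The maps $\nu\mapsto\nu^\theta$ are linear and invertible, and tend to the identity as $\theta\to0$. Choose $\theta_0>0$ and a nonempty open set $U$ contained in the image of $U_0$ for every $\theta\in[0,\theta_0]$. By Fubini's theorem, the mixtures in $U$ for which the conclusions fail have measure at most $C/(\varrho\theta_0)$. This is at most $\delta$ for large $\varrho$.

Finally, by Fatou's lemma, the mixtures that are exceptional for all large $N$ have measure at most $\delta$. Every chaotic mixture is of this kind, and $\delta$ is arbitrary.\qed

\subsection{Proof of Proposition \ref{prop:frsb}}
By Lemmas \ref{lem:tight} and \ref{lem:profile} and Proposition \ref{prop:band}, the limit of $\E\log Z/(\beta N)$ for $\M(S_0,0)$ is
\[
\phi_\beta+\max_{s\in J'}\big[\min_u\Gamma_s(u)/u+g_*(s)\big].
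\]
The maximizer is unique by Lemma \ref{lem:profile}, and it does not depend on $\beta$. The formula also holds for $\nu+\tau x^p$, for any $p\ge2$ and small $\tau\ge0$, if the new term is assigned to $\kappa_3$. Its right derivative in $\tau$ is computed with the optimizers held fixed.

Let $\delta\kappa$ be the variation of the kernel, and let $a$ be the parameter of the optimal point of $\mathcal F$. Both $\Gamma$ and $\Gamma_s$ involve $\delta\kappa$ only through values of $\delta\kappa$ and $\delta\kappa'$ at points $z>a$. The variation of $P$ is $\frac12\int_0^s\chi\,\delta\kappa''+\frac12\chi_*\delta v$, where $\chi=\min(\beta z,\omega)$ on $[0,a]$ and $\chi=\chi_a$ on $[a,s]$. So the derivative is
\[
\frac12\int_0^a\min(\beta z,\omega)\,\delta\kappa''\,dz
\]
plus a distribution that is supported in $[a,S_0]$ and does not depend on $\beta$.

The Crisanti--Sommers formula has a unique minimizer \cite{Tal06,Chen}. So the same derivative equals $\frac\beta2\int(\delta\kappa(0)-\delta\kappa(z))\,d\mu_\beta$, in the variable $z=S_0(1-x)$. These two distributions agree on $x^p$ for all $p\ge2$, hence everywhere away from $x=0$.

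It follows that $\beta\mu_\beta$ has density $-\omega''>0$ for $z\in(z_\beta,a)$. It gives mass $\beta-\omega'(z)$ to $[0,z]$ for such $z$, and so mass $\omega'(z)$ to $(z,S_0]$. Its restriction to $(z_\beta,S_0)$ is given by an expression that does not involve $\beta$. Therefore $\beta\mu_\beta=\beta'\mu_{\beta'}$ on $\{z>\max(z_\beta,z_{\beta'})\}$, including the atom at $x=0$.\qed

\begin{thebibliography}{99}
\bibitem{AT} R. J. Adler and J. E. Taylor, \emph{Random fields and geometry}, Springer, 2007.
\bibitem{AL} P. M. Aronow and P. Lopatto, Overlap structure of mixed even $p$-spin models, arXiv:2609.17442.
\bibitem{ABA} A. Auffinger and G. Ben Arous, Complexity of random smooth functions on the high-dimensional sphere, \emph{Ann. Probab.} 41 (2013).
\bibitem{BSZ} G. Ben Arous, E. Subag and O. Zeitouni, Geometry and temperature chaos in mixed spherical spin glasses at low temperature: the perturbative regime, \emph{Comm. Pure Appl. Math.} 73 (2020).
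\bibitem{BM} J. Boursier and J.-C. Mourrat, Free energy of non-convex multi-species Ising spin glasses with external fields, arXiv:2610.18350.
\bibitem{Caf} L. A. Caffarelli, Monotonicity properties of optimal transportation and the FKG and related inequalities, \emph{Comm. Math. Phys.} 214 (2000).
\bibitem{CHI} H.-B. Chen, F.-H. Ho and V. Issa, Free energy of non-convex vector spin glasses, arXiv:2610.18744.
\bibitem{Chen} W.-K. Chen, The Aizenman--Sims--Starr scheme and Parisi formula for mixed $p$-spin spherical models, \emph{Electron. J. Probab.} 18 (2013).
\bibitem{CP} W.-K. Chen and D. Panchenko, Temperature chaos in some spherical mixed $p$-spin models, \emph{J. Stat. Phys.} 166 (2017).
\bibitem{Gue} F. Guerra, Broken replica symmetry bounds in the mean field spin glass model, \emph{Comm. Math. Phys.} 233 (2003).
\bibitem{Har} G. Harg\'e, A convex/log-concave correlation inequality for Gaussian measure and an application to abstract Wiener spaces, \emph{Probab. Theory Related Fields} 130 (2004).
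\bibitem{HS} B. Huang and M. Sellke, A constructive proof of the spherical Parisi formula, arXiv:2311.15495.
\bibitem{Joh} K. Johansson, On fluctuations of eigenvalues of random Hermitian matrices, \emph{Duke Math. J.} 91 (1998).
\bibitem{Leh} J. Lehec, Representation formula for the entropy and functional inequalities, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49 (2013).
\bibitem{Pan} D. Panchenko, Chaos in temperature in generic $2p$-spin models, \emph{Comm. Math. Phys.} 346 (2016).
\bibitem{Pre} A. Pr\'ekopa, On logarithmic concave measures and functions, \emph{Acta Sci. Math. (Szeged)} 34 (1973).
\bibitem{Riz} T. Rizzo, Ultrametricity between states at different temperatures in spin-glasses, \emph{Eur. Phys. J. B} 29 (2002).
\bibitem{Sub17} E. Subag, The geometry of the Gibbs measure of pure spherical spin glasses, \emph{Invent. Math.} 210 (2017).
\bibitem{Sub18} E. Subag, Free energy landscapes in spherical spin glasses, arXiv:1804.10576.
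\bibitem{Tal06} M. Talagrand, Free energy of the spherical mean field model, \emph{Probab. Theory Related Fields} 134 (2006).
\bibitem{Tal07} M. Talagrand, Large deviations, Guerra's and A.S.S. schemes, and the Parisi hypothesis, \emph{J. Stat. Phys.} 126 (2007).
\bibitem{TalBook} M. Talagrand, \emph{Mean field models for spin glasses, Volume I}, Springer, 2011.
\end{thebibliography}
\end{document}
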